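# Radiative damping of the motion of solitons in one-dimensional spin-orbit-coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bright soliton in a spin-orbit-coupled condensate carries a precessing spin $\mathbf S$, which makes its center oscillate. This motion has been described by a conservative Bloch equation based on a variational Ansatz. Here we derive, in closed form, the equation that is asymptotically exact for weak spin-orbit coupling $\lambda$ at fixed Raman coupling $\Omega$. Once $2\Omega$ exceeds the binding energy of an atom, it contains Landau-Lifshitz damping, and the soliton loses norm $N$ while conserving $N^2(1-S_x)$. We prove that solutions of the Gross-Pitaevskii equation follow this law, with error $O(\lambda^{1/2})$, over times of order $\lambda^{-2}$. On such times the damping, the loss and the error of the variational equation are all of order one.

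---

Raman-induced spin-orbit coupling (SOC) ties the pseudo-spin of a Bose-Einstein condensate to its momentum [1]. With attractive interactions such a condensate supports bright solitons [2]. Wen *et al.* [3] found, by a variational approximation and simulations, that the spin of a soliton obeys a nonlinear Bloch equation and drives periodic oscillations of its center. Their simulations also showed that weakly bound solitons decay, which that equation cannot describe.

Later work extended the variational picture to striped solitons, time-dependent Raman coupling and optical lattices [4]. Related polarization oscillations are known in birefringent fibers [5]. Emission by perturbed solitons is a classical subject of formal perturbation theory [6], including the damping of small internal oscillations of vector solitons [7]. Rigorous work treats the radiation damping of small internal modes [8,9], or soliton motion on times over which radiation is negligible [10]. To our knowledge, neither a damping law for finite-angle precession nor an error bound for the Bloch description has been given.

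In this work we obtain both. The spin and amplitude of the soliton obey Eqs. (9) and (10) below, and the theorem that follows them bounds their error. The variational equation is recovered when $\Omega$ is much smaller than the binding energy. The proof is in the Supplementary Material.

We consider the Gross-Pitaevskii (GP) equation of Ref. [3] in free space, with the attractive $SU(2)$-symmetric interaction scaled to unity:

$$
i\psi_t=\left(\tfrac12D^2-\lambda\sigma_zD+\Omega\sigma_x\right)\psi-|\psi|^2\psi,\qquad D=-i\partial_z. \tag{1}
$$

Here $\psi=(\psi_\uparrow,\psi_\downarrow)^T$ and $\lambda,\Omega>0$. A detuning $\delta\sigma_z$ with $\delta=O(\lambda^2)$, as in the examples of Ref. [3], is removed by a Galilean boost of velocity $\delta/\lambda$. Setting $\psi=e^{-i\Omega t\sigma_x}u$ gives

$$
iu_t=hu-|u|^2u,\qquad h=\tfrac12D^2-\lambda\sigma(t)D, \tag{2}
$$

where $\sigma(t)=e^{i\Omega t\sigma_x}\sigma_ze^{-i\Omega t\sigma_x}$ oscillates at the Rabi frequency $\omega=2\Omega$.

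For $\lambda=0$, Eq. (2) is the Manakov system [11]. Its solitons are $e^{i\mu t}Q\chi$, with $Q=Q_\eta=\eta\,\mathrm{sech}(\eta z)$, norm $N=2\eta$, binding energy $\mu=\eta^2/2$ and any unit spinor $\chi$. In the basis $e_\pm=(1,\pm1)^T/\sqrt2$ we write $\chi=\alpha e_++\beta e_-$ and $\chi^\perp=-\beta^*e_++\alpha^*e_-$. The spin in the laboratory frame is

$$
S_x=|\alpha|^2-|\beta|^2,\qquad S_z+iS_y=2\alpha\beta^*e^{-i\omega t}.
$$

For $\lambda>0$ we put $u=e^{i\Phi}U(t,x)$, with $x=z-a(t)$, $\Phi=\theta+vx$ and $\dot\theta=\mu+v\dot a-v^2/2$. Then

$$
i\left[U_t+i\dot vxU-(\dot a-v)U_x\right]=\left(\tfrac12D^2+\mu-|U|^2\right)U-\lambda\sigma(D+v)U. \tag{3}
$$

We expand $U=Q\chi+\lambda w_1+\lambda^2w_2$. The $w_j$ are bounded, periodic in $t$ and free of incoming waves, and the rates $\dot\eta,\dot v,\dot\chi,\dot a-v$ are $O(\lambda^2)$. The linearized operator is

$$
\mathcal Lw=Lw-2Q^2\,\mathrm{Re}(\chi^\dagger w)\chi,\qquad L=\tfrac12D^2+\mu-Q^2 .
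$$

At first order, $(i\partial_t-\mathcal L)w_1=-\sigma(D+v)Q\chi$. We have $\sigma\chi=S_z\chi+b\chi^\perp$ with $b=\alpha^2e^{-i\omega t}-\beta^2e^{i\omega t}$. Hence

$$
w_1=-\frac{S_y}{\omega}Q'\chi+v\Sigma Q\chi+i\left(\beta^2e^{i\omega t}R_--\alpha^2e^{-i\omega t}R_+\right)Q'\chi^\perp . \tag{4}
$$

Here $R_\pm=(L\mp\omega-i0)^{-1}$, and $\Sigma(t)$ is the anti-Hermitian matrix of zero mean with $i\dot\Sigma=-\sigma$. The first term displaces the soliton. The last is a cloud of atoms with reversed spin.

The cloud acts back on the soliton through $G_\pm=G(\pm\omega)$, where

$$
G(\nu)\equiv\frac1N\int Q'(L-\nu-i0)^{-1}Q'\,dx=\frac12+\frac{2\nu\eta}{\varkappa}\sum_{n=0}^\infty\frac1{[(2n+1)\eta+\varkappa]^2} \tag{5}
$$

and $\varkappa=\sqrt{\eta^2-2\nu-i0}$. The number $G_-$ is always real, and so is $G_+$ if $4\Omega<\eta^2$. Above this threshold the cloud radiates at wavenumber $k=\sqrt{4\Omega-\eta^2}$, and

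$$
\mathrm{Im}\,G_+=\frac{\pi^2\Omega}{2\eta k}\,\mathrm{sech}^2\frac{\pi k}{2\eta}. \tag{6}
$$

The slow rates follow without computing $w_2$. By parity, $v=0$ is preserved at order $\lambda^2$, so we set $v=0$. Equation (3) implies the matrix balance law

$$
\partial_t(UU^\dagger)+\partial_x\Big[\frac{U_xU^\dagger-UU_x^\dagger}{2i}-\dot a\,UU^\dagger\Big]=\lambda\left(\sigma U_xU^\dagger+\mathrm{H.c.}\right). \tag{7}
$$

We take the terms of order $\lambda^2$, average them over a period (denoted by a bar), and integrate over $x$. The flux at infinity is proportional to $\chi^\perp\chi^{\perp\dagger}$. The first-order part of $\int U_xU^\dagger dx$ is $N(d^*\chi\chi^{\perp\dagger}-d\,\chi^\perp\chi^\dagger)$, where

$$
d=i\left(\beta^2e^{i\omega t}G_--\alpha^2e^{-i\omega t}G_+\right).
$$

The two matrix elements $\chi^\dagger(\cdot)\chi$ and $\chi^{\perp\dagger}(\cdot)\chi$ do not contain the flux. They give

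$$
\begin{aligned}
\dot N/N&=-2\lambda^2\,\mathrm{Re}\,\overline{b^*d}=-2\lambda^2|\alpha|^4\,\mathrm{Im}\,G_+,\\
\alpha\dot\beta-\beta\dot\alpha&=2\lambda^2\,\overline{S_zd}=-2i\lambda^2\alpha\beta\left(|\alpha|^2G_+-|\beta|^2G_-\right).
\end{aligned} \tag{8}
$$

In terms of the spin, these are a damped Bloch equation and a law for the amplitude:

$$
\dot{\mathbf S}=B\,\mathbf e_x\times\mathbf S+\gamma\,\mathbf S\times(\mathbf S\times\mathbf e_x),\qquad \dot\eta=-\tfrac12\gamma(1+S_x)\eta, \tag{9}
$$

$$
B=2\Omega-\lambda^2\left[(1+S_x)\,\mathrm{Re}\,G_+-(1-S_x)G_-\right],\qquad \gamma=\lambda^2(1+S_x)\,\mathrm{Im}\,G_+ . \tag{10}
$$

Consider first $4\Omega<\eta^2$, where $\gamma=0$. In Ref. [3] the spin precesses about the field $(2\tilde\Omega,\,0,\,2\lambda^2S_z+\text{const})$. The constant is $O(\lambda^2)$, and the variational Lagrangian gives $\tilde\Omega=\Omega(\pi\lambda/\eta)/\sinh(\pi\lambda/\eta)$. Averaging over a period yields the frequency $2\Omega-\lambda^2[S_x+\pi^2\Omega/(3\eta^2)]$.

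This is exactly Eq. (10) with $G$ replaced by its tangent at the origin, $\frac12+\pi^2\nu/(12\eta^2)$. But $G$ is strictly convex below threshold. The true coefficient of $S_x$, namely $G_++G_-$, therefore exceeds the variational value $1$, and it diverges at threshold. For all but at most one value of $S_x$, the variational precession phase is off by an amount of order one at $t\sim\lambda^{-2}$.

For $4\Omega>\eta^2$ the motion is no longer periodic. Equations (9) have the integral

$$
N^2(1-S_x)=\text{const}, \tag{11}
$$

which contains neither $\lambda$ nor $\Omega$. The upper-band fraction $p=(1+S_x)/2$ obeys

$$
\dot p=-4\lambda^2p^2(1-p)\,\mathrm{Im}\,G_+,\qquad \eta=\eta_0\sqrt{\frac{1-p_0}{1-p}},
$$

where the subscript $0$ marks initial values. For $0<p_0<1$ the solution of Eqs. (9) thus behaves at large $t$ as

$$
p\simeq\frac1{4\lambda^2t\,\mathrm{Im}\,G_+},\qquad N\to N_0\sqrt{1-p_0}, \tag{12}
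$$

with $G_+$ evaluated at the final amplitude. The limiting norm is the geometric mean of the initial norm and the initial lower-band population.

We now state how accurately Eqs. (9) describe the GP dynamics.

**Theorem.** *Fix $\Omega,\eta_0>0$ with $\eta_0^2\ne4\Omega,\,8\Omega$, and a unit spinor $\chi_0$. If $4\Omega<\eta_0^2$, let $T>0$ be arbitrary. If $4\Omega>\eta_0^2$, let $Tp_0^2\le c$, where $c>0$ is a constant depending only on $\Omega$ and $\eta_0$. Let $\psi$ solve Eq. (1) with $\|\psi(0)-Q_{\eta_0}\chi_0\|_{H^1}=O(\lambda)$, and let $(\eta,\mathbf S)$ solve Eqs. (9) with the corresponding initial values. Then, for small $\lambda$ and $0\le t\le T/\lambda^2$,*

$$
\sup_z\left|\psi(t,z)-Q_{\eta(t)}(z-a(t))\,\chi_{\mathbf S(t)}\right|\le C\lambda^{1/2}, \tag{13}
$$

*where $\chi_{\mathbf S}$ is a unit spinor with spin $\mathbf S$ and a suitable phase. The center of mass of the atoms in the window $|z-a|\le\ln^2\lambda$ is*

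$$
z_c(t)=a(t)+\frac{\lambda}{2\Omega}S_y(t)+O(\lambda^{3/2}). \tag{14}
$$

*The drift obeys $|\dot a|\le C\lambda^{1/2}$ and $|\dot a(t)-\dot a(s)|\le C\lambda^2(1+|t-s|)$. The constant $C$ is independent of $\lambda$.*

The hypothesis includes the sudden switch-on used in Ref. [3], with its phase factors $e^{\pm i\lambda z}$. Above threshold, the fraction of atoms lost within the theorem's time range stays finite as $\lambda\to0$.

For small $p_0$ that range covers nearly the whole relaxation. At $T=c/p_0^2$ one has $p=O(p_0^2)$. The oscillation amplitude $(\lambda/\Omega)\sqrt{p(1-p)}$ has then fallen, as $t^{-1/2}$, to $O(\sqrt{p_0})$ of its initial value. All but a fraction $O(p_0)$ of the loss predicted by Eq. (12) has occurred.

We stress that the limit $t\to\infty$ in Eq. (12) is established for Eqs. (9), not for the GP equation. As the soliton becomes lighter it emits faster atoms, which eventually overtake the earlier ones, and our proof does not control that stage. Nor do we treat the two thresholds, strong SOC, large detuning or dark solitons.

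Finally, the effect is sizable. For $\Omega=\eta^2/2$, Eq. (6) gives $\mathrm{Im}\,G_+\approx0.39$. With $\lambda=0.2\eta$ and $S_x=0$, Eqs. (9) predict an initial loss of about $5\%$ per Rabi period. Equation (11) can be tested from the populations alone, without fitted parameters.

In summary, a weakly spin-orbit-coupled bright soliton obeys a Bloch equation whose frequency shift and damping are the real and imaginary parts of one explicit function. Above the threshold $4\Omega=\eta^2$ the soliton emits atoms, its spin relaxes towards the lower band, and its oscillations decay. We have proved this for the GP equation on the time scale on which these effects are of order one.

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] V. Achilleos, D. J. Frantzeskakis, P. G. Kevrekidis, and D. E. Pelinovsky, Phys. Rev. Lett. **110**, 264101 (2013); Y. Xu, Y. Zhang, and B. Wu, Phys. Rev. A **87**, 013614 (2013).

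[3] L. Wen *et al.*, Phys. Rev. A **94**, 061602(R) (2016), arXiv:1609.02164. See also L. Wen *et al.*, Ann. Phys. **390**, 180 (2018).

[4] H. Sakaguchi and B. A. Malomed, arXiv:1710.03664; F. Kh. Abdullaev, M. Brtka, A. Gammal, and L. Tomio, Phys. Rev. A **97**, 053611 (2018); K. K. Dey and G. A. Sekh, arXiv:2409.05861.

[5] B. A. Malomed, Phys. Rev. A **43**, 410 (1991).

[6] Y. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989); T. I. Lakoba and D. J. Kaup, Phys. Rev. E **56**, 6147 (1997).

[7] D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **105**, 245 (2000).

[8] A. Soffer and M. I. Weinstein, Invent. Math. **136**, 9 (1999).

[9] Y. Martel, arXiv:2312.11016; see also Probab. Math. Phys. **3**, 839 (2022).

[10] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004); D. Bambusi and A. Maspero, arXiv:1503.08608.

[11] S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).

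[12] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

[13] D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).

[14] K. Gröchenig, *Foundations of Time-Frequency Analysis* (Birkhäuser, Boston, 2001), Sec. 11.3.

[15] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[16] S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

---

# Supplementary Material

We first derive Eq. (5) and complete the expansion. We then prove the theorem by splitting the solution into the dressed soliton, the outgoing waves (Lemma 1) and a remainder (Lemma 2).

We write $(f,g)=\int f^\dagger g$, $\langle x\rangle=(1+x^2)^{1/2}$ and $\mathcal N(u)=|u|^2u$. The space $L^aL^b$ is $L^a$ in time and $L^b$ in space. Constants $C_0$ depend only on $\Omega$ and $\eta_0$. Constants hidden in $\lesssim$ may depend on all the fixed data, but not on $\lambda$. Equation (2) is globally well posed in $H^1$ by the usual subcritical theory [12], and the energy identities below are justified by regularization.

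***The function $G$.*** Let $A=\partial_x+\eta\tanh\eta x$ and $H_0=\frac12D^2+\mu$. Then $L=\frac12A^\dagger A$, $H_0=\frac12AA^\dagger$ and $AQ'=-Q^3$. The continuum states of $L$ are $A^\dagger e^{ikx}/\sqrt{2\pi(k^2+\eta^2)}$. Its only bound state, $Q$, is orthogonal to $Q'$. The Fourier transform of $Q^3$ is $\frac\pi2(k^2+\eta^2)\,\mathrm{sech}(\pi k/2\eta)$. Therefore

$$
G(\nu)=\frac12+\frac{\pi\nu}{4\eta}\int_{-\infty}^{\infty}\frac{\mathrm{sech}^2(\pi k/2\eta)}{k^2+\varkappa^2}\,dk=\frac12+\frac{\nu\eta}{\varkappa}\int_0^\infty\frac{y\,e^{-\varkappa y}}{\sinh\eta y}\,dy, \tag{S1}
$$

where the second form follows from Parseval's identity. The pole in the first integral gives Eq. (6). Expanding $1/\sinh$ in exponentials gives Eq. (5).

***Second order.*** Let $P=(\eta,v,\chi)$ and $\Pi=(\dot\eta,\dot v,\dot\chi,\dot a-v)$. Define six vectors $Z_j$ by

$$
\Pi\cdot Z=\dot\eta\,\partial_\eta Q\,\chi+i\dot vxQ\chi+Q\dot\chi-(\dot a-v)Q'\chi,
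$$

with $\dot\chi$ expanded in $i\chi,\chi^\perp,i\chi^\perp$. Their real span contains $\ker\mathcal L$ and is invariant under $i\mathcal L$. The matrix $\mathrm{Im}(Z_i,Z_j)$ is invertible. With $\Pi=\lambda^2\mathcal F(P)$, the second order of Eq. (3) is

$$
(i\partial_t-\mathcal L)w_2=-\sigma(D+v)w_1-Q\left[|w_1|^2\chi+2\,\mathrm{Re}(\chi^\dagger w_1)w_1\right]-i\mathcal F\cdot Z. \tag{S2}
$$

After $\Sigma(D+v)w_1$ is subtracted from $w_2$, the source decays exponentially and has frequencies $0,\pm2\omega$.

At frequency $0$ we choose $\mathcal F$ so that $\mathrm{Re}(Z_j,\text{source})=0$ for all $j$. There is then a unique decaying solution orthogonal to $\ker\mathcal L$.

At frequency $\nu=\pm2\omega$ the homogeneous solutions are explicit [13]. With $k^2=2\nu-\eta^2$, they are $(k+i\eta\tanh\eta x)e^{ikx}$ in the $\chi^\perp$ channel. In the $\chi$ channel, writing $w=f_1e^{-i\nu t}+f_2^*e^{i\nu t}$, they are

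$$
(f_1,f_2)=\left((k+i\eta\tanh\eta x)^2,\;Q^2\right)e^{ikx}.
$$

Since $k\ne0,\pm i\eta$, these form a fundamental system, and each behaves as the same exponential at both ends. No nonzero combination is outgoing or decaying at both ends. Variation of constants thus gives a unique outgoing solution of the inhomogeneous problem.

Hence $w_2$ and $\mathcal F$ exist, are smooth in $P$, and are covariant under a change of the phase of $\chi$. For $v=0$ the function $w_1$ is odd, so the known terms in (S2) are even. The $\dot v$ and $\dot a-v$ components of $\mathcal F$ then vanish. The components that govern $\eta$ and $\mathbf S$ are those in Eq. (8).

Put $u^{\rm in}=e^{i\Phi}(Q\chi+\lambda w_1+\lambda^2w_2)$ and $\Delta=\Pi-\lambda^2\mathcal F$. As $x\to\pm\infty$, $u^{\rm in}$ approaches a sum of waves

$$
Y=\mathsf a\,e^{i(\theta-n\omega t+qx)},\qquad q=v\pm k_n,\qquad k_n=\sqrt{2n\omega-\eta^2},
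$$

one for each $n\in\{1,2\}$ with $k_n$ real. For $n=1$, $\mathsf a=\lambda(1+\lambda q\Sigma)\mathsf a_1(P)$ with $|\mathsf a_1|\le C_0p$. For $n=2$, $\mathsf a=\lambda^2\mathsf a_2(P)$. Direct substitution gives

$$
E\equiv(i\partial_t-h)Y=(-\dot qx\,\mathsf a+\mathsf b)\,e^{i(\theta-n\omega t+qx)},\qquad |\mathsf b(t)|\lesssim\lambda^3+\lambda|\Delta|. \tag{S3}
$$

***Decomposition of the solution.*** From now on $P(t)$ and $a(t)$ are parameters of the true solution, fixed by

$$
\mathrm{Im}(Z_j,\varrho)=0,\qquad \varrho=e^{-i\Phi}(u-u^{\rm in}). \tag{S4}
$$

While $u$ is uniformly close to a soliton, the implicit function theorem determines $\eta,v,a$ and $e^{i\theta}\chi$ as $C^1$ functions of $t$. Their initial values are within $O(\lambda)$ of the prescribed ones. Differentiate (S4). The term containing $\mathcal L\varrho$ drops out by invariance of the span of the $Z_j$, leaving

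$$
|\Delta|\lesssim\lambda^3+(\lambda+|\varrho|_*)|\varrho|_*,\qquad |\varrho|_*=\sup_x\langle x\rangle^{-4}|\varrho|. \tag{S5}
$$

Let $k$ be the smallest real $k_n$ at $\eta_0$, and let $\kappa=k/20$. If there is none, all waves below are absent. Choose a smooth step $\Theta$ from $0$ to $1$ such that the Fourier transform of $\Theta'$ lies in $C_c^\infty(-\kappa,\kappa)$. We describe right-moving waves; left-moving ones are their mirror images.

For each $Y$, define the emitted wave $W$ by

$$
(i\partial_t-h)W=\mathcal S-\mathbb P\mathcal N(W),\qquad \mathcal S=[i\partial_t-h,\Theta(x)]\,Y,\qquad W(0)=0. \tag{S6}
$$

For $n=2$ we take $\mathbb P=0$. For $n=1$, $\mathbb P$ is a smooth Fourier cutoff, equal to $1$ for $|\xi-q(0)|\le2\kappa$ and to $0$ for $|\xi-q(0)|\ge3\kappa$. The remainder $r$ is defined by

$$
u=u^{\rm loc}+\sum W+r,\qquad u^{\rm loc}=u^{\rm in}-\sum\Theta Y .
$$

Here $u^{\rm loc}$ is a Schwartz function of $x$, and $\|r(0)\|_{H^1}\lesssim\lambda$.

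Let $\ell=\sqrt T/\lambda$ and $\epsilon=1/136$. We work on a maximal interval $[0,t_*]\subset[0,\ell^2]$ on which

$$
\|r\|_{L^\infty H^1}+\|r\|_{L^{68}L^\infty}\le\lambda^{1-\epsilon},\qquad \|\Delta\|_{L^\infty}+\|\Delta\|_{L^{68}}\le\lambda^{2-\epsilon}, \tag{S7}
$$

and we shall improve both bounds.

By Hölder's inequality, $\|\Delta\|_{L^1}=o(1)$, $\|\Delta\|_{L^2}=o(\lambda)$, and $\int_I|\Delta|=o(\lambda)$ on every interval $I$ of length $\ell$. By Gronwall's inequality, $P$ stays within $o(1)$ of the solution of $\Pi=\lambda^2\mathcal F$ with $v=0$. Along that solution $p\le p_0$. Moreover $|\dot\eta|\le C_0\lambda^2p_0^2$ above threshold, and $\dot\eta=0$ below it. For small $c$ we therefore have $|q-q(0)|\le\kappa$ and $|\dot a|\le\kappa$. For the waves with $n=1$ we also have

$$
|\mathsf a|\le C_0\sqrt c/\ell,\qquad \int_I|\dot q|\,dt\le C_0c/\ell,\qquad \|\dot q\|_{L^2}\lesssim\lambda. \tag{S8}
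$$

**Lemma 1.** *If $c$ is small, each $W$ exists on $[0,t_*]$ and satisfies:*

*(a) $\|W\|_{L^\infty L^2}\lesssim\lambda^{n-1}$ and $\|W\|_{L^4L^\infty}+\|W\|_{L^\infty L^\infty}\lesssim\lambda^{1/2}$.*

*(b) $\|(1-\mathbb P)\mathcal N(W)\|_{L^1L^2}\lesssim\lambda$.*

*(c) $|W|\lesssim\lambda\langle x\rangle^{-2}$ for $x<0$. Also $|\partial_x^j(W-\Theta Y)|\lesssim\langle x\rangle^4m(t)$ for $j=0,1$, where $m=\lambda\langle t\rangle^{-2}+m_1$ and $\|m_1\|_{L^2}+\|m_1\|_{L^\infty}\lesssim\lambda^{3/2}$.*

*Proof.* The wave $W$ and all sources below have frequencies in the band $|\xi-q(0)|\le4\kappa$. Near this band $\xi-\dot a\ge k/2$.

*Step 1: linear estimates.* The propagator $\mathcal U(t,s)$ of $h$ is the multiplier $e^{-i(t-s)\xi^2/2}$ times a unitary matrix. The $\xi$-derivatives of this matrix are bounded near the band, because $\lambda^2|t-s|\le T$. Let $\mathcal K$ be the kernel of $\mathcal U$ times a smooth cutoff to the band, written in the coordinates $x=z-a(t)$ and $x'=z'-a(s)$. For $t\ge s$, integration by parts in $\xi$ gives

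$$
|\mathcal K|+|\partial_x\mathcal K|\lesssim\langle t-s\rangle^{-2}\times\begin{cases}\langle x-x'\rangle^{-10},&x\le x',\\ \langle x-x'\rangle^{2},&x>x'.\end{cases} \tag{S9}
$$

In the second case the bound is trivial unless $t-s>4(x-x')/k$, and then the phase is nonstationary.

For a source concentrated at one value of $x$, square the Duhamel integral and use (S9) with $x=x'$. Superposing such sources gives, for $F$ in the band,

$$
\Big\|\int_0^t\mathcal U(t,s)F(s)\,ds\Big\|_{L^2}\lesssim\|F\|_{L^1_xL^2_t}. \tag{S10}
$$

Both dispersion branches $\xi^2/2\pm\sqrt{\Omega^2+\lambda^2\xi^2}$ have second derivative at least $1/2$. Van der Corput's lemma gives $|t|^{-1/2}$ decay, and hence the Strichartz bound $\|\mathcal Uf\|_{L^4L^\infty}\le C_0\|f\|_{L^2}$ in the band.

Since $\|\mathcal S\|_{L^1_xL^2_t}\lesssim\lambda^{n-1}$, (S10) and Bernstein's inequality prove (a) and (b) for $n=2$. In Steps 2–4, $n=1$.

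*Step 2: rays.* Extend $a$ and $q$ by constants outside $[0,t_*]$. Let $\bar q$ interpolate $q$ linearly between multiples of $\ell$. Consider the rays $z=a(s)+\bar q(s)(t-s)$, $s\in\mathbb R$. By (S8), $\partial_sz\le-k/4$ for $0\le t\le\ell^2$, so exactly one ray passes through each point.

Set $K_0(t,z)=\bar q(s)$ on the ray labelled $s$. Then $\partial_tK_0+K_0\partial_zK_0=0$, $|\partial_zK_0|\le\frac12\ell^{-2}$ and $|K_0(t,a)-q|\le1/\ell$. Constancy along rays implies

$$
|\xi-K_0(t,y)|\le2\,|\xi-K_0(s,y_s)|,\qquad y_s=y-(t-s)\xi. \tag{S11}
$$

Fix a real Schwartz function $\varphi$ with compactly supported Fourier transform, $\varphi(0)\ne0$ and $\int\varphi^2=1$. Define

$$
\mathcal Gf(y,\xi)=\frac1\ell\int f(z)\,\varphi\Big(\frac{z-y}\ell\Big)e^{-i\xi z}dz,\qquad \|f\|_{(t)}=\sup_{y,\xi}\,\langle\ell(\xi-K_0(t,y))\rangle^{3/2}|\mathcal Gf|.
$$

The transform with any other Schwartz window is dominated by $|\mathcal Gf|$ convolved with a rapidly decreasing function of $(y/\ell,\ell\xi)$ [14]. By the Lipschitz bound on $K_0$, it obeys the same weighted estimate. We obtain

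$$
\|f\|_{L^\infty}\le C_0\|f\|_{(t)},\qquad \|f_1f_2^*f_3\|_{(t)}\le C_0\prod_j\|f_j\|_{(t)},\qquad \|\mathcal U(t,s)\mathbb Pf\|_{(t)}\le C_0\|f\|_{(s)}. \tag{S12}
$$

The first bound is Fourier inversion. For the second, use the window $\varphi^3$ and the stability of $\langle\xi\rangle^{-3/2}$ under convolution. For the third, the adjoint of $\mathcal U\mathbb P$ maps the packet at $(y,\xi)$ to a packet at $(y_s,\xi)$. Its envelope is bounded in Schwartz space because $|t-s|\le\ell^2$, and (S11) applies.

*Step 3: proof of (a).* Put $Y_0=[\Theta(x)-\Theta(x/\ell)]Y$ and

$$
\mathcal S'=\mathcal S-(i\partial_t-h)Y_0=[i\partial_t-h,\Theta(x/\ell)]\,Y-[\Theta(x)-\Theta(x/\ell)]\,E.
$$

In the variable $\zeta=x/\ell$, the function $\vartheta=\Theta(\ell\zeta)-\Theta(\zeta)$ has first and second derivatives of size $O(1)$ and $O(\ell)$ in polynomially weighted $L^1$. The second derivative of $\zeta\vartheta$ is $O(1)$ in the same sense. Thus (S3) gives

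$$
|\mathcal G\mathcal S'|\le g(t)\Big\langle\frac{y-a}\ell\Big\rangle^{-4}\langle\ell(\xi-q)\rangle^{-3/2},\qquad g=C_0\left(\frac{|\mathsf a|}\ell+\ell|\dot q||\mathsf a|+\ell^{1/2}|\mathsf b|\right).
$$

By (S8), $\int_Ig\le C_0\sqrt c/\ell$. By (S11), the Duhamel integral of $\mathcal S'$ has norm $\|\cdot\|_{(t)}$ at most

$$
C_0\sup_{y,\xi}\int_0^tg(s)\Big\langle\frac{y_s-a(s)}\ell\Big\rangle^{-5/2}ds\le\frac{C_0\sqrt c}\ell .
$$

Here only $\xi$ near the band contribute, and for these $y_s-a(s)$ increases at rate at least $k/2$.

Let $W'$ solve (S6) with $\mathcal S'$ in place of $\mathcal S$. By (S12), the nonlinear term contributes at most $C_0\ell^2\sup_t\|W'\|_{(t)}^3$. For small $c$, contraction gives $\|W'\|_{L^\infty L^\infty}\le C_0\sqrt c/\ell$.

The difference $W-W'$ equals $Y_0-\mathcal U(t,0)Y_0(0)$ plus the Duhamel integral of the difference of the cubic terms. Its norm $M$ in $L^\infty L^2\cap L^4L^\infty$ therefore obeys

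$$
M\le C_0\sqrt{c/\ell}+C_0(c+\ell M^2)M .
$$

By continuity in time, $M\le C_0\sqrt{c/\ell}$. With Bernstein's inequality this proves the second bound in (a). In particular $\int\|W\|_{L^\infty}^2dt\lesssim1$, so the $L^2$ bound follows from (S10) and Gronwall's inequality.

*Step 4: proof of (b).* Let $K$ be the convolution of $K_0$ with $\ell^{-1}\varphi^2(z/\ell)$, and let $J=D-K$. Then $|K-q(0)|\le\kappa$, $|K_z|\lesssim\lambda^2$ and $|K_{zz}|+|K_t+KK_z|\lesssim\lambda^3$. Consequently

$$
[i\partial_t-h,J]=-iK_zJ+O(\lambda^3),\qquad \|[J,\mathbb P]\|_{L^2\to L^2}\lesssim\lambda^2,\qquad |J\mathcal N(W)|\le3|W|^2|JW|.
$$

Since $|K-q|\lesssim\lambda\langle x/\ell\rangle$, we have $\|JY_0\|_{L^2}\lesssim\lambda$ and

$$
|J\mathcal S'|\lesssim(\lambda^3+\lambda|\dot q|+\lambda|\mathsf b|)\langle x/\ell\rangle^{-2}+|\mathsf b|\langle x\rangle^{-2}.
$$

The right side is $O(\lambda)$ in $L^1_xL^2_t$. Apply $J$ to the equation for $W-Y_0$, whose source is $\mathcal S'-\mathbb P\mathcal N(W)$. Then (S10) and Gronwall's inequality give $\|JW\|_{L^2}\lesssim\lambda$.

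On the support of $1-\mathbb P$ we have $|\xi-q(0)|\ge2\kappa$. Hence

$$
\kappa\|(1-\mathbb P)\mathcal N(W)\|_{L^2}\le\|J(1-\mathbb P)\mathcal N(W)\|_{L^2}\lesssim\lambda\|W\|_{L^\infty}^2,
$$

and (b) follows by integration in time.

*Step 5: proof of (c).* The function $W(t)$ is Schwartz and depends continuously on $t$. Let $M'$ be the supremum of $\langle x\rangle^2|W|$ over $x<0$ and earlier times. Then $|\mathcal N(W)|\lesssim\lambda^{3/2}$ for $x>0$, and $|\mathcal N(W)|\le M'^3\langle x\rangle^{-6}$ for $x<0$. By (S9), $M'\lesssim\lambda+M'^3$, so $M'\lesssim\lambda$.

The difference $W-\Theta Y$ has initial value $-\Theta Y$ and source $-\Theta E-\mathbb P\mathcal N(W)$. Using (S9) again gives the stated bound with

$$
m_1(t)=\int_0^t\langle t-s\rangle^{-2}\Big(\lambda^3+\lambda|\Delta|+\sum\|W\|_{L^\infty}^3\Big)ds .
$$

The bounds on $m_1$ follow from (a) and (S7). ∎

***The remainder.*** Let $\mathcal V$ be the real-linear derivative of $\mathcal N$ at $e^{i\Phi}Q\chi$, and let $|r|_{\rm loc}=\|\langle x\rangle^{-1}r\|_{H^1}$. Consider a subinterval of $[0,t_*]$ that starts at $t_0$ and has length at most $T_1=\tau/\lambda^2$. On it, set

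$$
X_1=\|r\|_{L^\infty H^1},\qquad X_2=T_1^{-1/4}\big\||r|_{\rm loc}\big\|_{L^2},\qquad X=X_1+X_2+\|r\|_{L^{68}L^\infty}.
$$

**Lemma 2.** *Suppose that $(i\partial_t-h+\mathcal V)r=F_1+F_2$ and $|\mathrm{Im}(Z_j,e^{-i\Phi}r)|\lesssim m$. If $\tau$ is small, and then $\lambda$ is small,*

$$
X\lesssim\Lambda\equiv\|r(t_0)\|_{H^1}+\|m\|_{L^2\cap L^\infty}+\|F_1\|_{L^1H^1}+T_1^{1/4}\|\langle x\rangle F_2\|_{L^2H^1},
$$

*with a constant independent of $\tau$.*

*Proof.* As in Ref. [9], we combine a virial estimate with a transformation that removes the potential. Define $\|f\|_-=\|(1+D^2)^{-4}f\|_{L^\infty}$ and $X_3=\big\|\|r\|_-\big\|_{L^4}$. Note that $\int|\Pi|\,dt\lesssim\tau$.

*Energy.* Let $\mathcal E=\mathrm{Re}(w,\mathcal Lw)$ with $w=e^{-i\Phi}r$. This form controls $\|w\|_{H^1}^2$ when all $\mathrm{Im}(Z_j,w)$ vanish. In the $\chi$ channel this is Weinstein's theorem [15]; in the $\chi^\perp$ channel it is the spectral gap of $L$. Hence $\|r\|_{H^1}^2\lesssim\mathcal E+Cm^2$.

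The form $\mathcal E$ is conserved when $\lambda$, $\Pi$ and the forcing vanish. The SOC term is Hermitian and commutes with the constant-coefficient part of $\mathcal L$, so its contribution is localized:

$$
|\dot{\mathcal E}|\lesssim\lambda|r|_{\rm loc}^2+|\Pi|\|r\|_{H^1}^2+\|F_1\|_{H^1}\|r\|_{H^1}+\|\langle x\rangle F_2\|_{H^1}|r|_{\rm loc}.
$$

Integration gives

$$
X_1^2\lesssim\Lambda^2+\Lambda(X_1+X_2)+\tau^{1/2}(X_1^2+X_2^2). \tag{S13}
$$

*Virial.* Differentiate $\mathrm{Im}\int\arctan(x)\,r^\dagger r_z\,dz$. The leading term is $\int\langle x\rangle^{-2}|r_z|^2$. The remaining terms without forcing are $\lesssim|r|_{\rm loc}\|\langle x\rangle^{-1}r\|_{L^2}$. Interpolation gives $\|\langle x\rangle^{-1}r\|_{L^2}\le\varepsilon|r|_{\rm loc}+C_\varepsilon\|r\|_-$ for every $\varepsilon>0$. Therefore

$$
X_2\lesssim T_1^{-1/4}X_1+X_3+\Lambda. \tag{S14}
$$

*Dispersion.* Let $L_+=L-2Q^2$. We have $AL=H_0A$ and $AL_+A^\dagger=2L^2$. The latter identity [16] is verified by expanding both sides. Together they give $A^2L_+L=H_0^2A^2$. Hence

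$$
\mathcal Dw=\left(A^2L_+\,\mathrm{Re}\,\chi^\dagger w+iH_0A^2\,\mathrm{Im}\,\chi^\dagger w,\;\;A\,\chi^{\perp\dagger}w\right)
$$

satisfies $\mathcal D\,i\mathcal L=iH_0\mathcal D$.

Each factor of $\mathcal D$ tends to an invertible constant-coefficient operator as $x\to\pm\infty$. Patching the two inverses gives a left inverse modulo compact operators in the norm $\|\cdot\|_-$. Since $\ker A^2=\mathrm{span}(Q,xQ)$, the tempered kernel of $\mathcal D$ is the span of the $Z_j$. It follows that

$$
\|w\|_-\lesssim\|\mathcal Dw\|_-+\sum_j|\mathrm{Im}(Z_j,w)|. \tag{S15}
$$

Next put $\tilde r=(1-\lambda\Sigma D)r$. This removes the nonlocalized term of order $\lambda$:

$$
(i\partial_t-\tfrac12D^2+\mathcal V)\tilde r=\lambda^2\Sigma\sigma D^2r+\lambda[\Sigma D,\mathcal V]r+(1-\lambda\Sigma D)(F_1+F_2).
$$

The function $f=e^{i\Phi}\mathcal De^{-i\Phi}\tilde r$ solves the free Schrödinger equation with two sources. One is the transform of the right side above. The other comes from the motion of the parameters: it is a differential operator of order at most four, with coefficients $O(|\Pi|)$, applied to $\tilde r$. The factor $x$ in $\dot vx$ is harmless here, because the antilinear part of $\mathcal D$ has exponentially decaying coefficients.

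Apply $(1+D^2)^{-4}$, which absorbs all derivatives. The free Strichartz estimate bounds the $L^4L^\infty$ norm by the $L^2$ norm of the data and the $L^1L^2+L^{4/3}L^1$ norm of the source [12]. The localized term $\lambda[\Sigma D,\mathcal V]r$ costs $\lambda T_1^{1/2}X_2=\tau^{1/2}X_2$. By (S15), $\|r\|_-\lesssim\|f\|_-+m+\lambda\|r\|_{H^1}$. Thus

$$
X_3\lesssim\Lambda+\tau^{1/2}(X_1+X_2). \tag{S16}
$$

For small $\tau$, (S13), (S14) and (S16) give $X_1+X_2+X_3\lesssim\Lambda$. The interpolation inequality $\|r\|_{L^\infty}\lesssim\|r\|_-^{1/17}\|r\|_{H^1}^{16/17}$ then bounds the $L^{68}L^\infty$ norm. ∎

***Proof of the theorem.*** Let $\mathbf W=\sum W$, $\mathbf Y=\sum\Theta Y$ and $\mathcal M(f)=\mathcal N(u^{\rm loc}+f)-\mathcal N(f)$. The residual of $u^{\rm loc}+\mathbf W$ in Eq. (2) is

$$
\Big[(i\partial_t-h)u^{\rm loc}+\sum\mathcal S+\mathcal M(\mathbf Y)\Big]+\Big[\mathcal M(\mathbf W)-\mathcal M(\mathbf Y)\Big]+\Big[\mathcal N(\mathbf W)-\sum\mathbb P\mathcal N(W)\Big].
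$$

The first bracket is a polynomial in $\lambda$, affine in $\Delta$, with Schwartz coefficients. It differs from the residual of $u^{\rm in}$ by $\sum\Theta E+\mathcal N(\mathbf Y)$, which begins at orders $\lambda^3$ and $\lambda\Delta$. By the construction of $w_1$ and $w_2$, it is therefore $O(\lambda^3+|\Delta|)$.

The second bracket is localized and is $O(m)$ by Lemma 1(c).

The third bracket is $O(\lambda)$ in $L^1H^1$. Its frequencies are bounded, and its diagonal terms are covered by Lemma 1(b). Each mixed term contains either a wave with $n=2$, whose $L^2$ norm is $O(\lambda)$, or two waves moving in opposite directions. In the latter case one of the two is $O(\lambda\langle x\rangle^{-2})$ at every point.

Add the terms of $\mathcal N(u^{\rm loc}+\mathbf W+r)$ that contain $r$, other than $\mathcal Vr$. Those with a factor $Q$ go into $F_2$. For them we use $|\mathbf W|+|\mathbf W_z|\lesssim\lambda\langle x\rangle^4$, which follows from Lemma 1(c). Then $r$ satisfies the hypotheses of Lemma 2, with

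$$
\begin{aligned}
\|F_1\|_{L^1H^1}&\lesssim\lambda+X_1\int\Big(\lambda^2+\sum\|W\|_{L^\infty}^2+\|r\|_{L^\infty}^2\Big)dt,\\
\|\langle x\rangle F_2\|_{H^1}&\lesssim\lambda^3+m_1+|\Delta|+(\lambda+\|r\|_{L^\infty})|r|_{\rm loc}.
\end{aligned}
$$

Moreover, (S5) becomes

$$
|\Delta|\lesssim\lambda^3+\lambda m+(\lambda+\|r\|_{L^\infty})|r|_{\rm loc}. \tag{S17}
$$

On a subinterval of length $T_1$, Lemma 1(a) gives $\int\|W\|_{L^\infty}^2dt\lesssim\tau^{1/2}$. Hölder's inequality and (S7) give

$$
\int\|r\|_{L^\infty}^2dt\lesssim\lambda^{6\epsilon},\qquad T_1^{1/4}\big\|\|r\|_{L^\infty}|r|_{\rm loc}\big\|_{L^2}\lesssim T_1^{1/2-\epsilon}\lambda^{1-\epsilon}X\lesssim\lambda^\epsilon X.
$$

Lemma 2 now yields

$$
X\lesssim\|r(t_0)\|_{H^1}+\lambda+(\tau^{1/2}+\lambda^\epsilon)X .
$$

Fix $\tau$ small enough to absorb the last term, and iterate over at most $1+T/\tau$ subintervals. On all of $[0,t_*]$ we obtain

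$$
\|r\|_{L^\infty H^1}+\|r\|_{L^{68}L^\infty}\lesssim\lambda,\qquad \big\||r|_{\rm loc}\big\|_{L^2}\lesssim\lambda^{1/2}.
$$

Since $|\varrho|_*\lesssim\|r\|_{L^\infty}+m$, (S5) gives $\|\Delta\|_{L^\infty}+\|\Delta\|_{L^{68}}\lesssim\lambda^2$. Both bounds in (S7) are improved, so $t_*=\ell^2=T/\lambda^2$.

By (S17) and the Cauchy-Schwarz inequality, $\int|\Delta|\,dt\lesssim\lambda^{1/2}$. Gronwall's inequality shows that $|v|\lesssim\lambda^{1/2}$, and that the amplitude and spin stay within $O(\lambda^{1/2})$ of the solution of Eqs. (9). Together with Lemma 1(a), this proves Eq. (13). The bounds on $\dot a$ follow because $|\Pi|\lesssim\lambda^2$.

Finally, $|\varrho|\lesssim\lambda\langle x\rangle^4$, and $\mathrm{Re}(xQ\chi,\varrho)=0$ by (S4). Equation (4) then gives

$$
\int_{|x|\le\ln^2\lambda}x|u|^2dx=2\lambda\,\mathrm{Re}(xQ\chi,w_1)+O(\lambda^{3/2})=\frac{\lambda NS_y}{2\Omega}+O(\lambda^{3/2}).
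$$

The norm in this window is $N+O(\lambda)$. Dividing by it proves Eq. (14). ∎
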